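\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^{2}}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\curr}{\mathrm{Curr}(S)}
\newcommand{\ext}{\mathrm{Ext}_{X}}
\newcommand{\sqext}{\sqrt{\mathrm{Ext}_{X}}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\sys}{\operatorname{sys}}

\title{On the extremal length of geodesic currents, by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Masai's theorem, which expresses the extremal length of any geodesic current as a supremum over conformal metrics and evaluates it on the Liouville current.
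The proof averages a metric over small discs and applies the Arzel\`a--Ascoli theorem.
It also shows that smooth metrics suffice in the supremum.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a closed oriented surface of genus at least two.
A point $X$ of the Teichm\"uller space $\T$ is both a hyperbolic surface $\HH/\pi_1(S)$ and a Riemann surface, so it assigns to a closed curve both a hyperbolic length and an extremal length.
Each of these extends from curves to geodesic currents.

A \emph{geodesic current} is a $\pi_1(S)$-invariant Radon measure on the space $\G$ of unoriented geodesics of $\HH$.
With the weak$^*$ topology, currents form a space $\curr$.
Closed curves will always be homotopically non-trivial, but need not be simple.
A \emph{weighted multi-curve} is a finite sum $c=\sum_k a_k\gamma_k$ of closed curves with weights $a_k>0$. It defines a current by placing atoms on the lifts of the geodesic representatives.
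The \emph{Liouville current} $L_X$ is a current invariant under all isometries of $\HH$, normalized as in (3) below.
We need the following standard facts.

\begin{thm}[Bonahon \cite{Bon86,Bon88}]\label{thm.Bonahon}
Let $X\in\T$.
\begin{enumerate}
\item Every current is a limit of weighted multi-curves.
\item Geometric intersection number extends to a continuous bilinear function $i$ on $\curr\times\curr$.
\item The hyperbolic length of a closed geodesic $\gamma$ is $i(L_X,\gamma)$.
\item $i(L_X,L_X)=\frac{\pi}{2}\area(X)$, where $\area(X)=2\pi|\chi(S)|$.
\end{enumerate}
\end{thm}

Mart\'inez-Granado and Thurston \cite{GT} extended $\sqext$, as well as the length $\ell_\rho$ in each conformal metric $\rho$, continuously to $\curr$, and they conjectured the value of $\ext(L_X)$.
Masai \cite{Masai} proved their conjecture by showing that the formula which defines extremal length on curves remains true on currents.
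The purpose of this note is to give a simpler proof of his theorem.

\begin{thm}[{Masai \cite[Theorem 1.2]{Masai}, cf.\ \cite[Conjecture 4.18]{GT}}]\label{thm.main}
Let $X\in\T$. Every $\mu\in\curr$ satisfies
\begin{equation}\label{eq.main}
\sqext(\mu)=\sup_{\rho}\frac{\ell_\rho(\mu)}{\sqrt{\area(\rho)}},
\end{equation}
the supremum being over the allowable conformal metrics of Definition \ref{defi.ext}.
For the Liouville current,
\begin{equation}\label{eq.Liouville}
\ext(L_X)=\frac{\pi^2}{4}\area(X)=\frac{\pi^3}{2}|\chi(S)|.
\end{equation}
\end{thm}

The difficulty is that an infinite supremum of continuous functions need not be continuous (Remark \ref{rmk.difficulty}).
We remove it by showing that, up to an arbitrarily small error, the supremum is a finite maximum.

\begin{thm}\label{thm.finite}
Given $X\in\T$ and $\epsilon>0$, there are finitely many smooth positive conformal metrics $\sigma_1,\dots,\sigma_N$ on $X$, each of area less than $(1+\epsilon)^2$, with the following property.
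For every allowable conformal metric $\rho$ of area one, there is an index $j$ such that
\[
\ell_\rho(\gamma)\le\ell_{\sigma_j}(\gamma)\quad\text{for all closed curves }\gamma.
\]
\end{thm}

The proof of Theorem \ref{thm.finite} does not involve currents.
As a by-product, the supremum in \eqref{eq.main} may be restricted to smooth positive metrics.

\begin{rmk}\label{rmk.earlier}
The proof of \eqref{eq.main} in \cite{Masai} goes inside the construction of the extensions in \cite{GT}, and works with global cross-sections, smeared return maps and the smeared join lemma.
Formula \eqref{eq.Liouville} is then obtained from Hopf's ergodic theorem.
We use none of these tools. From \cite{GT} we take only the existence of the extensions, which is needed to state Theorem \ref{thm.main}; see also Remark \ref{rmk.continuity}.
The recent duality theorem of \cite{GT26}, which realizes lengths as intersection numbers with currents, offers another source of compactness for length functions. It is a much deeper result, and we do not use it either.

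The ingredients of our argument are classical.
Averaging a conformal factor over isometries underlies the systolic inequalities of Loewner and Pu \cite{Pu}.
Regularizing a density by its means over Euclidean balls, while translating the curves, is a familiar device in the theory of extremal length; see for instance \cite{Gehring}.
Lemma \ref{lem.push} adapts this device to a hyperbolic surface, where there are no translations.
The Cauchy--Schwarz step in Proposition \ref{prop.Liouville} is the one in \cite[Section 2]{Masai}, and it appears already in the work of Katok \cite{Katok}.
\end{rmk}

\section{Conformal metrics and the Liouville current}
Fix $X\in\T$, with hyperbolic line element $ds$ and area element $dA$.
We write a conformal metric as $\rho\,ds$, where $\rho$ is a function on $X$. Thus the hyperbolic metric is $\rho=1$.
The norm of $L^2(X,dA)$ is denoted by $\|\cdot\|$.

\begin{defi}\label{defi.ext}
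An \emph{allowable conformal metric} is a non-negative Borel function $\rho$ on $X$ whose area $\area(\rho):=\|\rho\|^2$ is positive and finite.
For a closed curve $\gamma$, put
\[
\ell_\rho(\gamma):=\inf_{\alpha}\int_\alpha\rho\,ds,
\]
where $\alpha$ ranges over the rectifiable closed curves freely homotopic to $\gamma$.
For a weighted multi-curve $c=\sum_k a_k\gamma_k$, put $\ell_\rho(c):=\sum_k a_k\ell_\rho(\gamma_k)$. The \emph{extremal length} of $c$ is defined by
\begin{equation}\label{eq.def}
\sqext(c):=\sup_\rho\frac{\ell_\rho(c)}{\|\rho\|}=\sup_{\|\rho\|=1}\ell_\rho(c).
\end{equation}
\end{defi}

The next result defines the two sides of \eqref{eq.main}.

\begin{prop}[{\cite[Theorem A, Sections 4.3 and 4.8]{GT}}]\label{prop.GT}
The function $\sqext$, and the function $\ell_\rho$ for each allowable $\rho$, extend from weighted multi-curves to continuous functions on $\curr$.
\end{prop}

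By Theorem \ref{thm.Bonahon}(1), a non-strict inequality between continuous functions on $\curr$ holds everywhere once it holds on weighted multi-curves.
We refer to this as arguing \emph{by density}.
For example, \eqref{eq.def} gives by density the easy half of \eqref{eq.main}:
\begin{equation}\label{eq.lower}
\frac{\ell_\rho(\mu)}{\|\rho\|}\le\sqext(\mu)
\quad\text{for all allowable $\rho$ and all $\mu\in\curr$.}
\end{equation}

Next we show that the hyperbolic metric is the best smooth metric for $L_X$.

\begin{prop}\label{prop.Liouville}
Every smooth positive conformal metric $\sigma$ satisfies
\[
\frac{\ell_\sigma(L_X)}{\|\sigma\|}\le\frac{\pi}{2}\sqrt{\area(X)},
\]
and equality holds for $\sigma=1$.
\end{prop}
\begin{proof}
Choose a compactly supported continuous function $\psi\ge0$ on $\HH$ whose $\pi_1(S)$-translates sum to $1$.
Lift $\sigma$ to $\HH$ and set
\[
I_\sigma(\mu):=\int_{\G}\Big(\int_g\psi\sigma\,ds\Big)\,d\mu(g).
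\]
The inner integral is a compactly supported continuous function of $g\in\G$, so $I_\sigma$ is continuous on $\curr$.
For a closed curve $\gamma$, the number $I_\sigma(\gamma)$ is the $\sigma$-length of the hyperbolic geodesic homotopic to $\gamma$.
By density and Theorem \ref{thm.Bonahon}(2),(3), it follows that
\begin{equation}\label{eq.I}
\ell_\sigma\le I_\sigma\quad\text{and}\quad\ell_1=I_1=i(L_X,\cdot)\quad\text{on }\curr.
\end{equation}

The functional $h\mapsto\int_\G\big(\int_g h\,ds\big)\,dL_X(g)$ on $C_c(\HH)$ is a Radon measure invariant under all isometries. Hence it equals $b\,dA$ for a constant $b$, and so $I_\sigma(L_X)=b\int_X\sigma\,dA$.
Taking $\sigma=1$ and using Theorem \ref{thm.Bonahon}(4), we find $b=\pi/2$.
Now \eqref{eq.I} and the Cauchy--Schwarz inequality give
\[
\ell_\sigma(L_X)\le\frac{\pi}{2}\int_X\sigma\,dA\le\frac{\pi}{2}\sqrt{\area(X)}\,\|\sigma\|,
\]
with equality throughout when $\sigma=1$.
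\end{proof}

\begin{rmk}\label{rmk.difficulty}
As stressed in \cite[Section 2]{Masai}, the reverse of \eqref{eq.lower} does not follow from \eqref{eq.def} by density, because the right-hand side of \eqref{eq.main} is a priori only lower semicontinuous in $\mu$.
A maximum of finitely many of the functions $\ell_\rho$, on the other hand, is continuous.
\end{rmk}

\section{Upper bound}
\subsection{Averages over discs}
Let $\sys(X)$ be the length of a shortest closed hyperbolic geodesic, and let $0<r<\sys(X)/2$.
Every open ball $B(x,r)\subset X$ is then an embedded hyperbolic disc, of area $V(r)=2\pi(\cosh r-1)$.
For an allowable metric $\rho$, define
\[
\rho_r(x):=\frac{1}{V(r)}\int_{B(x,r)}\rho\,dA.
\]
The two lemmas below say that passing from $\rho$ to $\rho_r$ gains compactness, does not increase area, and shortens curves by at most the factor
\[
\kappa(r):=\cosh r+\frac{\pi}{\sys(X)}\sinh r,
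\]
which tends to $1$ as $r\to0$.

\begin{lem}\label{lem.compact}
For fixed $r$, the functions $\rho_r$ with $\|\rho\|=1$ are uniformly bounded and equicontinuous, and they satisfy $\|\rho_r\|\le1$.
\end{lem}
\begin{proof}
The Cauchy--Schwarz inequality gives
\[
\rho_r(x)^2\le\frac1{V(r)}\int_{B(x,r)}\rho^2\,dA\le\frac1{V(r)}.
\]
Integrating the first inequality in $x$ gives $\|\rho_r\|\le1$, because $y\in B(x,r)$ if and only if $x\in B(y,r)$.
If $d(x,y)\le\delta<r$, then both $B(x,r)$ and $B(y,r)$ contain $B(x,r-\delta)$.
Applying Cauchy--Schwarz on their symmetric difference, we obtain
\[
|\rho_r(x)-\rho_r(y)|\le\frac{\sqrt{2\,(V(r)-V(r-\delta))}}{V(r)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem.push}
Let $\rho$ be allowable, and let $\sigma$ be a smooth positive function with $\sigma\ge\kappa(r)\rho_r$.
Then $\ell_\rho(\gamma)\le\ell_\sigma(\gamma)$ for every closed curve $\gamma$.
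\end{lem}
\begin{proof}
We push a $\sigma$-shortest representative of $\gamma$ off itself in all directions, and average the $\rho$-lengths of the resulting curves.

Since $\sigma\,ds$ is a Riemannian metric on a closed surface, $\ell_\sigma(\gamma)$ is realized by a smooth closed $\sigma$-geodesic $\alpha$.
From now on, all geometric notions refer to the hyperbolic metric.
Parametrize $\alpha:\R/T\Z\to X$ by arc length, and note that $T\ge\sys(X)$.
Let $P(t)$, $t\in\R$, be a parallel unit vector field along $\alpha$, and let $R_\phi$ denote rotation by the angle $\phi$.
Then $P(t+T)=R_\theta P(t)$ for some constant $\theta\in[-\pi,\pi]$.
Hence, for each $\phi\in[0,2\pi)$, the unit vector field
\[
v_\phi(t):=R_{\phi-\theta t/T}\,P(t)
\]
is $T$-periodic, and $|\nabla_tv_\phi|=|\theta|/T\le\pi/\sys(X)$.
For $0\le u<r$, set
\[
\alpha_{u,\phi}(t):=\exp_{\alpha(t)}\big(u\,v_\phi(t)\big).
\]
This is a smooth closed curve, and letting $u$ decrease to $0$ gives a homotopy to $\alpha$.

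For fixed $t$ and $\phi$, the velocity $J(u):=\alpha_{u,\phi}'(t)$ is a Jacobi field along the unit speed geodesic $u\mapsto\alpha_{u,\phi}(t)$, with $J(0)=\alpha'(t)$ and $\nabla_uJ(0)=\nabla_tv_\phi(t)$.
In curvature $-1$, the tangential component of a Jacobi field is a combination of $1$ and $u$, and the normal component is a combination of $\cosh u$ and $\sinh u$.
Since $1\le\cosh u$ and $u\le\sinh u$, we get
\[
|\alpha_{u,\phi}'(t)|\le|J(0)|\cosh u+|\nabla_uJ(0)|\sinh u\le\kappa(r).
\]
Therefore, for every $(u,\phi)$,
\begin{equation}\label{eq.push}
\ell_\rho(\gamma)\le\int_{\alpha_{u,\phi}}\rho\,ds\le\kappa(r)\int_0^T\rho\big(\alpha_{u,\phi}(t)\big)\,dt.
\end{equation}

For fixed $t$, the pair $(u,\phi)$ is a system of geodesic polar coordinates on $B(\alpha(t),r)$, in which $dA=\sinh u\,du\,d\phi$.
Integrate \eqref{eq.push} against the probability measure $V(r)^{-1}\sinh u\,du\,d\phi$.
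By Tonelli's theorem,
\[
\ell_\rho(\gamma)\le\kappa(r)\int_0^T\rho_r(\alpha(t))\,dt\le\int_0^T\sigma(\alpha(t))\,dt=\ell_\sigma(\gamma).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.finite}}
Choose $r$ so small that $\kappa(r)<1+\epsilon$.
Let $K$ be the closure of $\{\kappa(r)\rho_r:\|\rho\|=1\}$ in $C(X)$, for the uniform norm.
By Lemma \ref{lem.compact} and the Arzel\`a--Ascoli theorem, $K$ is compact.
Each $f\in K$ is non-negative with $\|f\|\le\kappa(r)<1+\epsilon$, so there is a smooth function $\sigma>f$ with $\|\sigma\|<1+\epsilon$.
Thus the open sets
\[
U_\sigma:=\{f\in C(X):f<\sigma\text{ on }X\},\qquad\sigma\text{ smooth and positive},\quad\|\sigma\|<1+\epsilon,
\]
cover $K$. Take a finite subcover $U_{\sigma_1},\dots,U_{\sigma_N}$.
If $\|\rho\|=1$, then $\kappa(r)\rho_r<\sigma_j$ for some $j$, and Lemma \ref{lem.push} gives $\ell_\rho(\gamma)\le\ell_{\sigma_j}(\gamma)$ for all $\gamma$.
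\qed

\subsection{Proof of Theorem \ref{thm.main}}
Let $\epsilon>0$, and take $\sigma_1,\dots,\sigma_N$ from Theorem \ref{thm.finite}.
In that theorem the index $j$ depends on $\rho$ but not on the curve. So by \eqref{eq.def},
\[
\sqext(c)\le\max_{1\le j\le N}\ell_{\sigma_j}(c)
\]
for every weighted multi-curve $c$.
Both sides are continuous on $\curr$, so by density the same inequality holds for every current $\mu$.
Since $\|\sigma_j\|<1+\epsilon$, we obtain
\[
\sqext(\mu)\le(1+\epsilon)\max_{1\le j\le N}\frac{\ell_{\sigma_j}(\mu)}{\|\sigma_j\|}.
\]
Letting $\epsilon\to0$ and using \eqref{eq.lower}, we conclude that
\[
\sqext(\mu)\le\sup_{\sigma\text{ smooth, positive}}\frac{\ell_\sigma(\mu)}{\|\sigma\|}
\le\sup_{\rho\text{ allowable}}\frac{\ell_\rho(\mu)}{\|\rho\|}\le\sqext(\mu).
\]
This proves \eqref{eq.main}, and shows that smooth positive metrics suffice.
For $\mu=L_X$, the first supremum equals $\frac\pi2\sqrt{\area(X)}$ by Proposition \ref{prop.Liouville}. Squaring gives \eqref{eq.Liouville}.
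\qed

\begin{rmk}\label{rmk.continuity}
The continuity of $\sqext$ in Proposition \ref{prop.GT} need not be assumed. It follows from Theorem \ref{thm.finite} and the continuity of $\ell_\sigma$ for Riemannian metrics $\sigma$, for which see also \cite[Theorem 1.5]{EPS}.
Indeed, let $M_\epsilon:=\max_j\ell_{\sigma_j}$, a continuous function on $\curr$.
On weighted multi-curves we have $\sqext\le M_\epsilon\le(1+\epsilon)\sqext$.
By density, $M_\epsilon\le(1+\epsilon)M_{\epsilon'}$ on $\curr$ for all $\epsilon,\epsilon'>0$.
Hence $M_\epsilon$ converges locally uniformly as $\epsilon\to0$, and the limit is a continuous extension of $\sqext$.
\end{rmk}

\end{document}
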